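\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Rational Surfaces with the Fewest Nodes\\ in Projective Fourspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that a rational surface of large degree $d$ in projective fourspace,
smooth except for improper nodes, has at least $(d-1)(d-3)/8$ nodes.
For surfaces not of general type the bound is $d(d-10)/8$.
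Both bounds are attained in infinitely many degrees, and we classify all
surfaces that come close to them.
\end{abstract}

\section{Introduction}

According to a conjecture of Hartshorne and Lichtenbaum, smooth rational
surfaces in $\P^4$ have bounded degree. Ellingsrud and Peskine~\cite{ep} proved
this for all surfaces not of general type. Their bound was made effective by
Braun and Fl{\o}ystad~\cite{bf} and lowered by several authors, to $52$
in~\cite{ds}. In the other direction, Abo and Ranestad~\cite{ar} found rational
surfaces of degree $12$. The exact bound is not known.

The obstruction to embedding a surface in $\P^4$ is a number: a general
projection has finitely many improper nodes, say $\delta$. The theorem of
Ellingsrud and Peskine says that $\delta\ge1$ when the degree $d$ is large and
the surface is not of general type. In this paper we replace this inequality
by the sharp one. We construct three series of surfaces, for $k\ge2$:
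\[
\begin{array}{c|c|c|l}
\text{type} & d & \delta & \text{surface}\\ \hline
\mathrm{I} & 2k+1 & (d-1)(d-3)/8 & \text{rational}\\
\mathrm{II} & 2k & d(d-2)/8 & \text{ruled over a plane curve of degree }k\\
\mathrm{III} & 10k & d(d-10)/8 & \text{properly elliptic}
\end{array}
\]
Our main result, Theorem~\ref{th:main}, implies the following.

\medskip\noindent
{\it There is an $\varepsilon>0$ such that every nodal surface in $\P^4$ of
sufficiently large degree, not of general type and with
$\delta\le(\frac18+\varepsilon)d^2$, is of type {\rm I}, {\rm II} or {\rm III}.}

\medskip\noindent
In particular, the Ellingsrud--Peskine theorem holds for surfaces with any
given number of nodes. For all large $\delta$ the degree satisfies
\[
 d\le 2+\sqrt{8\delta+1}\quad\text{(rational)},\qquad
 d\le 5+\sqrt{8\delta+25}\quad\text{(not of general type)},
\]
and equality occurs infinitely often in both cases. The proof is by passage to
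a limit, so its constants are not effective. It does not improve the known
bounds for $\delta=0$.

As in~\cite{ep}, we start from the theorems of Halphen and Roth, which put the
surface $X$ on a hypersurface $Y$ of small degree. We then use two techniques.

\smallskip
(1) On a resolution of $Y$, the class $[X]/d$ tends to a nef class $x$ with
$x^3=0$. Studying the volume of $H-ux$ as a function of $u$ gives
$\delta>0.118\,d^2$.

\smallskip
(2) Almost all of these nodes must lie on the double surface of $Y$. Comparing
their number with the inequalities of adjunction theory shows that $Y$ is a
scroll in planes, of degree $3$ over $\P^1$ or of degree $5$ over an elliptic
curve.

\smallskip
Both scrolls are classical. The first is the Segre threefold, and for $k=2$ the
surfaces of types I and II are the quintic Del Pezzo surface and a quartic
scroll. The second was studied by Aure, Decker, Hulek, Popescu and
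Ranestad~\cite{adhpr}, because it contains abelian and bielliptic surfaces of
degree $10$. These are the case $k=1$, $\delta=0$ of type III.

\section{Preliminaries}

We work over the complex numbers. A {\it nodal surface} is a smooth connected
projective surface $X$ with an immersion $f:X\to\P^4$ that is injective except
for $\delta$ pairs of points, at which two branches meet transversally. The
letter $H$ denotes the pullback of the hyperplane class to any variety mapping
to $\P^4$, and $d=H^2$ on $X$. The normal bundle $N$ of $f$ satisfies the double
point formula
\begin{equation}\label{eq:dp}
 d^2-2\delta=c_2(N)=10d+5HK_X+2K_X^2-12\chi(\cO_X).
\end{equation}
The class $K_X+3H=\det N(-1)$ is nef.

\begin{theorem}[Halphen, Roth; see \cite{gp,roth,mez}]\label{th:halphen}
A smooth connected curve of degree $d>42$ in $\P^3$ lying on no surface of
degree at most $6$ has genus at most $1+d(d+21)/14$. If the general hyperplane
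section of an integral surface of degree $d$ in $\P^4$ lies on a surface of
degree $s$, and $d>s^2+1$, then the surface lies on a hypersurface of
degree~$s$.
\end{theorem}

If $A$ is a nef class on a smooth projective threefold, the form
$(a,b)\mapsto Aab$ has at most one positive eigenvalue. We call this the
{\it index theorem for $A$}. The next statement follows from the
differentiability of the volume function.

\begin{theorem}[\cite{bfj}]\label{th:bfj}
Let $H$ be nef and big and let $x\not\equiv0$ be nef on a smooth projective
threefold. Then
\[
 H^3=3\int \sup\,(P^2x)\,du .
\]
The integral is over the $u\ge0$ for which $H-ux$ is big. The supremum is over
all decompositions $H-ux\equiv P+Z$ on smooth birational models, with $P$ nef
and $Z$ effective.
\end{theorem}

\begin{theorem}[Fujita, H\"oring; see {\cite[Theorem 5.1]{and}}]\label{th:adj}
Let $H$ be a nef and big line bundle on a smooth projective threefold $W$. A
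sequence of $H$-trivial divisorial contractions and flips leads to a terminal
threefold $W_0$ such that either $K_{W_0}+2H$ is nef, or $(W_0,H)$ is $\P^3$, a
quadric, the cone over the Veronese surface, or a $\P^2$-bundle over a smooth
curve, with $H=\cO(1)$.
\end{theorem}

\section{Construction of the extremal surfaces}

\subsection{Divisors on the Segre threefold}

Let $h$ and $F$ be the pullbacks of the hyperplane classes to
$\P^2\times\P^1\subset\P^5$, so that $H=h+F$. A nodal surface is of {\it type}~I,
respectively {\it type}~II, if it is the projection from a point of a smooth
divisor of class $kh+F$, respectively $kh$.

A general projection of a smooth surface is nodal, so both types exist for
every $k$. For type I,
\[
 d=2k+1,\quad HK_X=k^2-3k-3,\quad K_X^2=9-k^2,\quad \chi=1 .
\]
For type II,
\[
 d=2k,\quad HK_X=k(k-5),\quad K_X^2=8\chi=-4k(k-3).
\]
In both cases (\ref{eq:dp}) gives $\delta=k(k-1)/2$, as in the table.

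\subsection{Divisors on the elliptic quintic scroll in planes}

Let $\sE$ be a stable bundle of rank $3$ and degree $5$ on an elliptic curve
$E$. It is generated by its five sections, which define
$\nu:W=\P(\sE)\to\P^4$. A nodal surface is of {\it type}~III if it is the
restriction of $\nu$ to a smooth divisor $X\equiv-kK_W$.

Let $F$ be a fibre and put $y=H-\frac53F$. Then $-K_W\equiv3y$, $y^3=0$,
$y^2H=\frac53$ and $yH^2=\frac{10}3$. Hence
\[
 d=10k,\quad HK_X=15k(k-1),\quad K_X^2=\chi=0,\quad \delta=25k(k-1)/2 .
\]
For $k\ge2$ the class $K_X\equiv3(k-1)y$ is nef and nonzero, so $X$ has Kodaira
dimension one.

\begin{proposition}
Nodal surfaces of type {\rm III} exist for every $k\ge2$.
\end{proposition}

\begin{proof}
On $A=E\times E$, with coordinates $(t,u)$, let $L$ be the line bundle of the
divisor $\{t=0\}+\{u=0\}+2\{t+u=0\}$. It has five sections. They are symmetric
and embed $S^2E$ as the elliptic quintic scroll. The direct image $\sE$ of $L$
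under the first projection has rank $3$ and degree $5$, and $A$ sits in
$W=\P(\sE)$ as a family of plane cubics.

Translation by $(a,b)$ preserves the restrictions of $L$ to the fibres when
$2a+3b=0$. So the elliptic curve $T=\{(3c,-2c):c\in E\}$ acts on $W$, and
\[
 W=(T\times\P^2)/G,\qquad A=(T\times E)/G,
\]
where $G=E[3]$ acts on $\P^2$ through the translations of the cubic $E$. In
particular $-K_W$ is nef. Thus $\sE$ is semistable, and hence stable.

Stability gives $H^0(\sE(-t-u))=0$ for all $t,u$. For $t\ne u$ this says that
the planes $P_t,P_u\subset\P^4$ over $t$ and $u$ meet in a single point.
Therefore $\nu$ identifies $(t,u)$ with $(u,t)$ and makes no other
identifications. For $t=u$ it says that the two linear forms vanishing on
$P_t$ have independent first derivatives along $P_t$. So $d\nu$ has a kernel at
no more than one point of $P_t$. By symmetry this point is $(t,t)$, and the
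kernel is the direction $(1,-1)$ of $A$.

In Hesse coordinates the forms
\[
 {\textstyle\sum} x_i^3,\qquad x_0x_1x_2,\qquad
 {\textstyle\sum_{i<j}}\,x_i^3x_j^3,\qquad
 {\textstyle\prod_{i<j}}(x_i^3-x_j^3)
\]
are invariant. The first two vanish together only at the flexes of $E$, where
the last two do not vanish. So for $k\ge2$ there is a smooth invariant curve
$C$ of degree $3k$ transversal to $E$. The smooth surface $X=(T\times C)/G$ has
class $-kK_W$ and meets $A$ transversally in $k$ cosets of $T$.

Since $(3,-2)$ and $(1,-1)$ are independent, $\nu|_X$ is an immersion. At the
image of $(t,u)$ with $t\ne u$, the two sheets of $\nu(W)$ contain $P_t$ and
$P_u$. Their tangent hyperplanes are therefore distinct, and meet in the
tangent plane of $\nu(A)$. Two branches of $\nu(X)$ through this point meet
that plane in the independent directions $(3,-2)$ and $(-2,3)$, so they are
transversal.
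\end{proof}

\section{The limit class}

In this section and the next we consider a sequence of nodal surfaces with
\begin{equation}\label{eq:seq}
 d\to\infty,\qquad \limsup \frac{K_X^2}{d^2}\le0,\qquad
 \Delta:=\lim\frac{2\delta}{d^2}\le\frac14 .
\end{equation}
We omit the index and pass to subsequences freely. A sequence of varieties,
maps or divisors is {\it bounded} if its members occur in finitely many
algebraic families. This section has three steps:
\begin{itemize}
\item[(1)] construct the nef class $x$ and compute its intersection numbers;
\item[(2)] bound $\Delta$ from below by a volume computation;
\item[(3)] bound $\Delta$ from above in terms of the singular locus of a
hypersurface containing $f(X)$.
\end{itemize}

\subsection{A nef class of volume zero}

We have $K_X^2-6\chi\le\max(K_X^2,0)$, because a surface with $\chi<0$ is ruled
and satisfies $K_X^2\le8\chi$. So (\ref{eq:dp}) and (\ref{eq:seq}) give
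\begin{equation}\label{eq:rho}
 \rho:=\lim\frac{HK_X}{d^2}\ge\frac3{20}.
\end{equation}
A general hyperplane section of $f(X)$ is smooth, of genus
$(\rho/2+o(1))d^2$, and $\frac3{40}>\frac1{14}$. By Theorem~\ref{th:halphen},
$f(X)$ lies on an integral hypersurface $Y$ of degree $s\le6$. We may assume
that $s$ is constant.

Choose a bounded resolution $\nu:W\to Y$. Such resolutions exist by resolving
generic fibres and Noetherian induction. The results of this section hold for
any choice. A divisor is {\it exceptional} if its image in $Y$ has dimension at
most one. For large $d$ the map $\nu$ is an isomorphism over the generic point
of $f(X)$. Let $X'\subset W$ be the strict transform.

\begin{lemma}\label{lem:nef}
There is a bounded very ample divisor $\Lambda$ on $W$ such that
\[
 x:=(X'+\Lambda)/d\qquad\text{and}\qquad H-x+2\Lambda/d
\]
are nef.
\end{lemma}

\begin{proof}
The ideal of $3\times3$ minors of $d\nu$ has order at most a constant $c$ at
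every point $w\in W$. Let $g_1,g_2$ be local equations of a branch of $f(X)$ at
$\nu(w)$, and complete them to local coordinates. Every minor involves $dg_1$
or $dg_2$. So one of the $g_i\circ\nu$ has order at most $c+1$ at $w$.

The cone over $f(X)$ with a general vertex has degree $d$. Near $\nu(w)$ it
consists of one smooth hypersurface through each branch of $f(X)$, and two
general vertices give local equations of that branch. So the pullback $X'+Z$ of
a general cone has multiplicity at most $2c+2$ at $w$.

Choose a bounded very ample $\Lambda_0$ with $T_W(\Lambda_0)$ globally
generated. If an effective divisor $Z'$ has multiplicity $m$ along a curve $C$,
differentiating its equation $m$ times gives a nonzero section of
$\cO_C(Z'+m\Lambda_0)$. Apply this to $X'$ and to $Z\in|dH-X'|$, with $w\in C$.
The lemma follows with $\Lambda=(2c+2)\Lambda_0$.
\end{proof}

\begin{remark}\label{rem:exc}
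(i) By the lemma, intersection numbers formed from $x$ and bounded divisors are
bounded. Moreover $xC=O(1/d)$ for a bounded curve $C$ contracted by $\nu$. For a
bounded exceptional divisor $Z$, both $xHZ$ and $x^2Z$ are $O(1/d)$.

(ii) Let $W\xleftarrow{\pi}W'\xrightarrow{p}P$ be a bounded diagram of smooth
projective threefolds over $Y$, with $\pi$ generically finite and $p$
birational. Put $x_P=p_*\pi^*x$. Then $p^*x_P-\pi^*x$ is a $p$-exceptional
divisor with coefficients $O(1/d)$. Indeed, by the negativity lemma $p^*p_*a-a$
is effective when $a$ is the pullback of either class in Lemma~\ref{lem:nef}.
The sum of these two effective divisors is
$\frac2d(p^*p_*\pi^*\Lambda-\pi^*\Lambda)$.
\end{remark}

From now on, an intersection number involving $x$ stands for its limit, unless
$d$ appears in the formula. Write
\[
 K_W=(s-5)H-D+(\text{exceptional divisors}),
\]
where $D$ is the strict transform of the conductor divisor of the normalization
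of $Y$. It is effective, and it contains every prime divisor that dominates a
surface in $\Sing Y$. Put
\begin{equation}\label{eq:tz}
 t=x^2(K_W+5H)=s\,x^2H-x^2D,\qquad z=xHD .
\end{equation}

\begin{proposition}\label{prop:numbers}
We have $xH^2=1$, $x^2H=\rho$, $x^3=0$ and
\[
 \tfrac34\le1-\Delta\le t\le s\rho .
\]
\end{proposition}

\begin{proof}
The first equality is clear. Let $S\subset W$ be the pullback of a general
hyperplane. The integral curve $X'\cap S$ maps birationally onto a smooth
hyperplane section of $f(X)$, so it is smooth. Adjunction on $S$ gives
$HK_X=X'^2H+O(d)$, and hence $x^2H=\rho$.

It also follows that $X'$ is smooth at the general point of each curve not
contracted by $\nu$. Let $\mu:\widetilde X\to X'$ be a resolution with a morphism
$\beta:\widetilde X\to X$. By adjunction, the nef class
$\xi=\beta_*\mu^*(X'+\Lambda)$ equals $K_X+\beta_*\mu^*(\Lambda-K_W)$. As $H$ is
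big, there is a constant $c\ge3$ such that $cH-\Lambda+K_W$ is represented by a
bounded effective divisor. This divisor cannot contain $X'$. Pushing forward a
nef class on a surface does not decrease its square, so
\[
 (X'+\Lambda)^2X'\le\xi^2\le(K_X+cH)^2=O(d^2).
\]
Dividing by $d^3$ gives $x^3=0$.

The inequality $t\le s\rho$ follows from (\ref{eq:tz}). To prove
$1-\Delta\le t$, take general vector fields $\sigma,\sigma'$ on $\P^4$. As a
section of $N$, the field $\sigma$ has $d^2-2\delta$ simple zeros. They lie away
from the nodes, at points over which $\nu$ is an isomorphism. The determinants
$\phi=\det(d\nu,\sigma)$ and $\phi'=\det(d\nu,\sigma')$ are sections of
$K_W+5H$. By Cramer's rule, $\phi\sigma'-\phi'\sigma$ comes from a section of
$T_W(K_W+5H)$. Applying it to the equation of $X'$ gives a section $\psi$ of
$\cO_{X'}(X'+K_W+5H)$.

Near a zero of $\sigma$ in $N$ we have $\phi'\ne0$, and $\psi$ is
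$\sigma\wedge\sigma'\in\det N$ up to a unit. So these zeros are isolated
solutions of $\phi=\psi=0$ on $X'$. Choose a bounded very ample $\Lambda'$ such
that $X'+K_W+5H+\Lambda'$ is nef. Multiply $\psi$ by a general section of
$\Lambda'$ and restrict it to the curve $\phi=0$ on $X'$. We obtain
\[
 d^2-2\delta\le(K_W+5H)\,X'\,(X'+K_W+5H+\Lambda').
\]
Now divide by $d^2$.
\end{proof}

\subsection{The volume inequality}

\begin{proposition}\label{prop:vol}
Let $b=\min(\sqrt\rho,\frac12)$. Then $s\rho\le1-b+b^2$.
\end{proposition}

\begin{proof}
Let $H-ux\equiv P+Z$ be as in Theorem~\ref{th:bfj}. All numbers below are
bounded, and the relations between them hold up to errors that tend to zero
uniformly in $u$ and $P$. Define $e$ by $Px^2=e\rho$. Since $x^3=0$, we have
$Zx^2=(1-e)\rho$ and $0\le e\le1$.

Let $V$ be a component of $Z$ that is not exceptional. A general cone over its
image has degree at most $H^2V$ and does not contain $Y$. Hence
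$x^2V\le\rho\,H^2V$. The Hodge index theorem on $V$ then gives
\[
 (xHV)^2\ge(H^2V)(x^2V)\ge(x^2V)^2/\rho .
\]
The exceptional components contribute nothing to $Zx^2$ in the limit. For those
that are divisors on $W$, this follows from Remark~\ref{rem:exc}~(i), because
$Z\Lambda^2\le H\Lambda^2$ bounds their coefficients. The others have $x^2V=0$.
Therefore $ZHx\ge(1-e)\sqrt\rho$. With $v=u\rho$ we get
\[
 PHx\le1-v-(1-e)b .
\]

For the form defined by $x$, the class $x$ is isotropic and not in the kernel,
and $P-eH$ is orthogonal to it. The index theorem for $x$ gives
$(P-eH)^2x\le0$. Thus
\[
 P^2x\le2e\,PHx-e^2\le2e(1-b-v)-e^2(1-2b).
\]
The maximum of the right hand side over $0\le e\le1$ is $1-2v$ for $v\le b$. It
is $(1-b-v)^2/(1-2b)$ for $b<v<1-b$, and zero for $v\ge1-b$. Theorem~\ref{th:bfj}
now gives
\[
 s\rho\le3(b-b^2)+(1-2b)^2=1-b+b^2. \qedhere
\]
\end{proof}

Together with (\ref{eq:rho}) and Proposition~\ref{prop:numbers}, this shows that
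\begin{equation}\label{eq:bounds}
 s\rho<0.763,\qquad s\le5,\qquad \Delta>0.237 .
\end{equation}
If $s=5$, the proposition reads $4\rho+\sqrt\rho\le1$, and so
\begin{equation}\label{eq:five}
 \rho<0.15241,\qquad \Delta\ge1-5\rho>0.2379 .
\end{equation}

\subsection{The position of the nodes}

Let $\Sigma_1,\Sigma_2,\dots$ be the two-dimensional components of $\Sing Y$. Let
$D_i$ be the sum of the prime divisors of $W$ that dominate $\Sigma_i$, and put
$n_i=xHD_i$. Then $\sum n_i\le z$.

\begin{proposition}\label{prop:nodes}
We have $\Delta\le\sum n_i^2$. If $\Sigma_i$ is a quadric, the term $n_i^2$ can be
replaced by $n_i^2/2$. In particular $z>0.486$, and $Y$ is not normal.
\end{proposition}

\begin{proof}
Let $C_i$ be the reduced union of the curves in $f(X)\cap\Sigma_i$. Apart from a
part of bounded degree, it lies in the image of $X'\cap D_i$. So
$\deg C_i\le(n_i+o(1))d$.

A node has embedding dimension four, so it lies on a component $\Sigma$ of
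$\Sing Y$. By B\'ezout's theorem $f^{-1}(\Sigma)$ has $O(d)$ isolated points.
Therefore, with $O(d)$ exceptions, each branch at the node contains a curve of
$\Sigma$ through the node. If $\Sigma$ is a curve, the node is then one of its
boundedly many singular points. If $\Sigma=\Sigma_i$, the node is a singular point
of $C_i$. A reduced curve of degree $n$ has at most $n^2/2$ singular points, and
at most $n^2/4+O(n)$ if it lies on an irreducible quadric surface. This proves
the first two claims. The last follows from $z^2\ge\Delta>0.237$.
\end{proof}

\section{Classification}

We apply Theorem~\ref{th:adj} to $(W,H)$. On a common resolution,
$K_W-K_{W_0}$ is effective and exceptional. Its coefficients on $W$ are bounded,
since $K_{W_0}+4H$ is pseudoeffective. By Remark~\ref{rem:exc}~(i), we may
therefore replace $K_W$ by $K_{W_0}$ in products with $x^2$, $xH$ and $H^2$.

Since $Y$ is not normal, $W_0$ is neither $\P^3$ nor a quadric. For the cone
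over the Veronese surface we have $s=4$ and $K_{W_0}\equiv-\frac52H$. This gives
$t=\frac52\rho<\frac34$, which is impossible. Hence either $W_0$ is a
$\P^2$-bundle or $M=K_{W_0}+2H$ is nef. We exclude the second case in two steps.

\subsection{The adjoint class}

Let $g$ be the geometric genus of a general plane section of $Y$. If $M$ is nef,
then
\begin{equation}\label{eq:M}
 x^2M=t-3\rho,\qquad xHM=s-3-z,\qquad H^2M=2g-2 .
\end{equation}
Lemma~\ref{lem:nef} and the index theorem for $M$ give
\begin{equation}\label{eq:HM}
 x^2M\le H^2M,\qquad (xHM)^2\ge(x^2M)(H^2M).
\end{equation}

\begin{proposition}\label{prop:nef}
If $M$ is nef, then $s=5$, $g=3$ and $M^2H\in\{0,1\}$.
\end{proposition}

\begin{proof}
Since $xHM\ge0$ and $z>0$, we have $s\ge4$. If $s=4$, then $x^2M>0.177$ by
(\ref{eq:bounds}). So $H^2M\ge2$ and $xHM>0.59$ by (\ref{eq:HM}). This gives
$z<0.41$, contrary to Proposition~\ref{prop:nodes}.

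Thus $s=5$, and $x^2M>0.2927$ by (\ref{eq:five}). It follows from (\ref{eq:HM})
that $g\ge2$ and that $xHM=2-z$ exceeds the following values:
\[
\begin{array}{c|cccc}
 g&2&3&4&\ge5\\ \hline
 xHM&0.765&1.082&1.325&1.530
\end{array}
\]
For $g\ge5$ we get $z<0.47$, which is again impossible.

Suppose that $g=4$, so that $z<0.675$. A plane quintic of genus four has at most
two singular points, and they are double points. So the $\Sigma_i$ consist of
one quadric or of at most two planes, and $Y$ is double along them. In the case
of a quadric, $\Delta\le z^2/2<0.228$, contrary to (\ref{eq:five}).

If $\Sigma_i$ is a plane, let $F$ be the moving part of the pencil of hyperplanes
through it, on a model where this moving part is free. Then $H^2F=3$. Up to
exceptional divisors, the fixed part lies between $D_i$ and $D$, because the
conductor is contained in the ideal of $\Sigma_i$. Hence
\[
 xHF\le1-n_i,\qquad x^2F\ge\rho-x^2D=t-4\rho>0.1403 .
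\]
The index theorem for $F$ gives $(1-n_i)^2>3\cdot0.1403$, so $n_i<0.352$. Then
\[
 \Delta\le\sum n_i^2<0.352\cdot0.675=0.2376,
\]
contrary to (\ref{eq:five}).

Finally, apply the index theorem for $H$ to the classes $x-\frac15H$ and
$M-\frac{2g-2}5H$, which are orthogonal to $H$. Since
$\frac15-\rho\le\frac1{20}$, we obtain
\[
 \Bigl(xHM-\frac{2g-2}5\Bigr)^2\le\frac1{20}\Bigl(\frac{(2g-2)^2}5-M^2H\Bigr).
\]
This is false for $g=2$. For $g=3$ it gives $M^2H<2$. The number $M^2H$ is an
integer, because a general member of $|H|$ misses the finitely many singular
points of $W_0$.
\end{proof}

\subsection{Lines on the quintic}

In both remaining cases $Y$ will turn out to be covered by lines. Suppose that
$M$ is nef, and let $\ell\subset W$ be the strict transform of a general member of
a covering family of lines. It is a free rational curve, so $K_W\ell\le-2$.
Equality holds because $K_W+2H$ is pseudoeffective. Thus the family is a
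two-dimensional component of the Fano scheme of $Y$, and it is bounded.

Let $B$ be a bounded smooth model of this component, and let $P=\P(\sF)\to B$ be
the family of lines. The map $P\to Y$ is generically finite, say of degree $n$.
In the notation of Remark~\ref{rem:exc}~(ii), write
\[
 x_P\equiv\lambda H+\theta,
\]
where $\lambda=x\ell$ and $\theta$ comes from $B$. We write $\theta^2$ for the
self-intersection on $B$.

\begin{lemma}\label{lem:lines}
In the limit, $\lambda=\frac3{10}$, $\theta^2=0$ and $xHM=\frac{11}{10}$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:exc}~(ii) we may compute with $x_P$ in place of $x$. The
square of $x_P-\lambda H$ is $\theta^2$ times a fibre, and its cube is zero.
Hence
\[
 n(x-\lambda H)^2H=\theta^2,\qquad (x-\lambda H)^2(K_W+2H)=0,\qquad
 \lambda(5\lambda^2-3\lambda+3\rho)=0 .
\]
As $x^2M>0$, the second equation shows that $\lambda\ne0$. The quadratic factor
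in the third equation therefore has a real root, which means that
$\rho\le\frac3{20}$. So $\rho=\frac3{20}$, $\lambda=\frac3{10}$ and $t=\frac34$.
The first equation now gives $\theta^2=0$. By (\ref{eq:M}) the second reads
$\frac3{10}-\frac35\,xHM+\frac9{25}=0$.
\end{proof}

\begin{proposition}\label{prop:notnef}
The class $M$ is not nef.
\end{proposition}

\begin{proof}
Suppose that $M$ is nef and $M^2H=0$. By the base point free theorem, a multiple
of $M$ defines a fibration of $W_0$ over a curve. A general fibre $F$ is smooth
with $K_F\equiv-2H$. So it is a smooth quadric or the minimal resolution of a
quadric cone. Since $H^2M=4$, we have $M\equiv2F$. On $F$, the class $H$ is the
sum of two rulings and an effective divisor. Each ruling has $x$-degree
$\frac3{10}$ by Lemma~\ref{lem:lines}. So $xHM\ge\frac{12}{10}$, which contradicts
the same lemma.

Suppose that $M$ is nef and $M^2H=1$. On a general $S\in|H|$ in $W_0$ we have
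$M=K_S+H$, $M^2=1$ and $K_SM=-3$. So $S$ is birationally ruled. It is rational,
since $0\le h^0(K_S+M)=\chi(\cO_S)-1$. A nef class of square one and arithmetic
genus zero on a rational surface defines a birational morphism $S\to\P^2$. Its
three sections extend to $W_0$, because $H^1(K_{W_0}+H)=0$. The resulting map
$W_0\dashrightarrow\P^2$ is regular along $S$, and its general fibre meets $S$ in
one point. These fibres are therefore lines. For this family $n=1$, and we may
choose $B$ with a birational morphism $B\to\P^2$.

Let $e\subset B$ be a curve contracted by this morphism. We claim that
$\deg\sF|_e\le1$. If the degree is positive, the lines parametrized by $e$ sweep
out a surface. This surface cuts on $S$ an irreducible curve $C$ with
$HC=\deg\sF|_e$ and $MC=0$. Then $C^2<0$ and $K_SC=-HC<0$, so $HC=1$.

The globally generated bundle $\sF|_e$ is thus $\cO\oplus\cO$ or
$\cO\oplus\cO(1)$. So $P$ contains a section over $e$ that is contracted in $Y$,
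and Remark~\ref{rem:exc} gives $\theta e=0$. This holds for all $e$, so in the
limit $\theta$ comes from $\P^2$. From $\theta^2=0$ we get $\theta=0$. But then
$1=xH^2=5\lambda=\frac32$.
\end{proof}

\subsection{Scrolls in planes}

\begin{proposition}\label{prop:scroll}
The normalization of $Y$ is either $\P^2\times\P^1$ with $H=\cO(1,1)$, or
$\P(\sE)$ for a stable bundle $\sE$ of rank $3$ and degree $5$ on an elliptic
curve.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:notnef}, $Y$ is the birational image of $\P(\sE)$, where
$\sE$ has rank $3$ and degree $s$ on a curve of genus $g$. This curve is the
normalization of a component of the Fano scheme of planes of $Y$. So $\P(\sE)$ is
a bounded resolution, and we now take it as $W$.

Let $F$ be a fibre and put $y=H-\frac s3F$. The conditions $x^3=0$, $x^2H>0$ and
$xH^2=1$ give
\[
 x=\frac3{2s}\,y,\qquad \rho=\frac3{4s}.
\]
Hence $t=\frac34$ by Proposition~\ref{prop:numbers}. On the other hand
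$K_W\equiv-3y+(2g-2)F$, so $t=5\rho+9(2g-2)/4s^2$. These equations give
\[
 6g=(s-2)(s-3).
\]
Since $s\le5$ and $Y$ is not normal, $(s,g)$ is $(3,0)$ or $(5,1)$.

The class $H-aF$ is nef exactly when $a\le\mu_{\min}(\sE)$, and
$\mu_{\min}(\sE)\in\frac16\Z$. As $y$ is a limit of nef classes, $\sE$ is
semistable for large $d$. So $\sE=\cO(1)^3$ in the first case, and $\sE$ is
stable in the second. In both cases $H$ is ample, so $\P(\sE)$ is the
normalization of $Y$.
\end{proof}

\begin{theorem}\label{th:main}
There are $\varepsilon>0$ and $d_0$ such that every nodal surface in $\P^4$ with
\[
 d\ge d_0,\qquad K_X^2\le\varepsilon d^2,\qquad
 \delta\le\bigl(\tfrac18+\varepsilon\bigr)d^2
\]
is of type {\rm I}, {\rm II} or {\rm III}.
\end{theorem}

\begin{proof}
Otherwise there is a sequence as in (\ref{eq:seq}) with no member of these
types. Let $W$ be the normalization of $Y$, as in Proposition~\ref{prop:scroll}.
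The map $f$ lifts to an immersion $X\to W$ that is injective outside a finite
set. Its image $X'$ is a divisor with isolated singularities on a smooth
threefold. So $X'$ is normal, and $X\simeq X'$.

On $\P^2\times\P^1$ write $X\equiv kh+lF$. Then $l\ge0$, $k/d\to\frac12$ and
\[
 K_X^2=l(k-3)^2+2k(k-3)(l-2).
\]
By (\ref{eq:seq}) we get $l\le1$, so $X$ is of type I or II.

On the elliptic scroll write $X\equiv ay+lF$, where $a\in\Z$ and
$l-\frac53a\in\Z$. Then $l=Xy^2\ge0$, $a/d\to\frac3{10}$ and
\[
 K_X^2=3l(a-1)(a-3).
\]
By (\ref{eq:seq}) we get $l=0$. So $a$ is divisible by three, and $X$ is of
type III. In both cases we have a contradiction.
\end{proof}

\begin{corollary}
Let $d$ be sufficiently large.
\begin{itemize}
\item[{\rm(i)}] A nodal surface of degree $d$ in $\P^4$ that is not of general
type has $\delta\ge d(d-10)/8$, with equality exactly for type {\rm III}.
\item[{\rm(ii)}] A rational nodal surface of degree $d$ in $\P^4$ has
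$\delta\ge(d-1)(d-3)/8$, with equality exactly for type {\rm I}. If $d$ is even,
it has $\delta>(\frac18+\varepsilon)d^2$.
\item[{\rm(iii)}] A smooth nondegenerate surface of degree $d$ in $\P^r$,
$r\ge5$, that is not of general type has at least $(d-1)(d-3)/8$ apparent
double points.
\end{itemize}
\end{corollary}

\begin{proof}
A surface that is not of general type has $K_X^2\le9$, so Theorem~\ref{th:main}
applies. This gives (i). It also gives (ii), since surfaces of types II and III
are not rational for $k\ge3$. For (iii), apply the theorem to a general
projection. Type III cannot occur, because there $H^1(W,\cO_W(H-X))=0$ and hence
$h^0(X,H)=5$.
\end{proof}

\end{document}
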